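# An exact solitary-wave representation of turbulence, convergent uniformly in the Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsugé's closure expresses turbulent correlations through one solitary wave in physical-plus-eddy space. It assumes a form for the triple correlation and has no error estimate. Here that assumption is removed for incompressible flows with uniformly analytic random initial data. A triangular sequence of wave equations is derived from the Navier–Stokes equation. Its first $N$ members give every velocity correlation with error $O(\theta^N)$, $\theta<1$, at any density of eddies. The constants depend neither on the viscosity nor on the extent of the flow. This holds on every finite time interval in two dimensions. In three dimensions it holds under a uniform bound on the vorticity, which is automatic for a fixed fraction of a turnover time. Tsugé's closure is proved correct to first order in the eddy density and, in general, wrong at second order. A finite-order version is proved for all Leray–Hopf solutions.

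## 1. Introduction

The velocity moments of a turbulent flow obey an infinite chain of equations [1]. The closure problem asks for finite systems whose solutions approach the true moments.

Rigorous answers were first obtained for small Reynolds numbers [2]. Fursikov [3] reached large Reynolds numbers by replacing the truncated chain with extremal problems, and Fursikov and Imanuvilov [4] established the rate of convergence. That theory concerns flows of finite energy at fixed viscosity. Homogeneous turbulence and mixing layers, however, have infinite energy, and their interest lies in the limit of small viscosity.

Tsugé [5] proposed a closure intended for such flows. He assumed that the double and triple correlations are generated by the same function of a position $x$ and an eddy variable $s$. This function obeys a Navier–Stokes equation in $(x,s)$, and Reynolds' stress is an integral of its square over $s$. It remains to ask what error the assumption causes, and whether the representation can be completed to an exact one.

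We answer both questions in the following steps:

i) Closed equations for waves with $k=1,2,\dots$ eddy variables are derived with no closure hypothesis (Section 3).

ii) The waves with $k\le N$ are shown to determine all correlations up to an error $C\theta^N$, uniformly in the viscosity and in the number of eddies (Sections 4 and 5). This is the main result, Theorem 1. The eddies need be neither weak nor sparse.

iii) The regularity hypothesis is verified for classes of flows, and weak solutions are treated (Section 6).

iv) The error of the closure of [5] is determined (Section 7).

The expansion is of cluster type. Its closest precedent is the proof by Duerinckx and Gloria [6] that homogenized coefficients of linear elliptic equations are analytic under Bernoulli perturbations. We borrow their use of iterated differences. The estimate required for a nonlinear equation, with no help from viscosity, is the main new ingredient.

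## 2. Eddy ensembles and the single-wave closure: A review

Let $d=2$ or $3$ and $\nu>0$. On $\mathbb R^d$ we write the Navier–Stokes equation for a solenoidal field $u$ as

$$
(\partial_t-\nu\nabla^2)u+\mathcal N(u,u)=0, \tag{1}
$$

$$
\mathcal N(f,g)=f\cdot\nabla g+\Pi(f,g),\qquad \Pi(f,g)=\nabla(-\nabla^2)^{-1}\partial_j\partial_l(f_jg_l).
$$

Note that $\Pi(f,g)=\Pi(g,f)$. Unless stated otherwise, a solution is a bounded solution of

$$
u=e^{\nu t\nabla^2}u(0)+\mathcal B(u,u),\qquad \mathcal B(f,g)=-\int_0^te^{\nu(t-\tau)\nabla^2}\mathcal N(f,g)\,d\tau. \tag{2}
$$

We use the classical theory of such solutions [7]. They exist locally, are unique, and continue as long as they stay bounded. They have bounded derivatives of all orders if the data do.

The map from $f\otimes g$ to $e^{\sigma\nabla^2}\mathcal N(f,g)$ is convolution with a kernel bounded by $C(\sqrt\sigma+|x|)^{-d-1}$, whose integral is $C\sigma^{-1/2}$. Hence, for any family of fields and any $\gamma>0$,

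$$
\sum_A|f_A||g_A|\le e^{\gamma t}\ \text{ everywhere}\quad\Longrightarrow\quad \sum_A|\mathcal B(f_A,g_A)|\le \frac{C}{\sqrt{\nu\gamma}}\,e^{\gamma t}. \tag{3}
$$

Random superpositions of eddies have been used to describe turbulence since Synge and Lin [8]. We take a background $b$ and a countable family of eddies $a_i$, $i\in I$, all solenoidal. For $\eta\subset I$ let $u^\eta$ be the solution with

$$
u^\eta(0)=b+\sum_{i\in\eta}a_i. \tag{4}
$$

Write $|f|_\infty=\sup|f|$ and

$$
\|f\|=|f|_\infty+\sup_{x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|^{1/2}}.
$$

We make two hypotheses, with constants $H,M\ge1$ of arbitrary size.

**(H1)** For every $x$ and every multi-index $\beta$,
$$|\partial^\beta b(x)|+\sum_i|\partial^\beta a_i(x)|\le H^{|\beta|+1}\beta!\,.$$

**(H2)** For every finite $\eta$, the solution $u^\eta$ exists on $[0,T]$ and satisfies
$$\|u^\eta\|+\sum_j\|\partial_ju^\eta\|\le M.$$

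Section 6 gives cases in which (H2) follows from (H1), with $M$ independent of $\nu$.

The fields $b$ and $a_i$ may be random, with any joint law, provided $H$ and $M$ are common to all realizations. Independently of these fields and of one another, the indices $i$ belong to $\eta$ with probability $p\in[0,1]$. The turbulent field is $u=u^\eta$, and $\langle\cdot\rangle$ is the average over all randomness.

The basic example is the *cell ensemble*. Here $I$ is a set of unit lattice cells, and $a_i(x)=a(x-y_i)$ with independent centres $y_i$ uniform in their cells. The shape $a$ may carry a random sign or orientation. By Cauchy's inequalities, (H1) holds when $a$ is a polynomial times a Gaussian and $b$ is zero or the mixing-layer profile $e_1\tanh x_2$. If $b=0$ and all cells are used, a common random shift and rotation makes the ensemble exactly homogeneous and isotropic.

The data need not consist of distinct eddies. Let $\psi$ be any random potential, holomorphic and uniformly bounded in a fixed complex strip. Let $\chi_i$ be the indicator of cell $i$ smoothed by a Gaussian. Then $a_i=\operatorname{curl}(\chi_i\psi)$ satisfies (H1), and $p=1$ gives the datum $b+\operatorname{curl}\psi$.

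At unit fluid density, the incompressible closure of [5] is

$$
\begin{aligned}
&(\partial_t+U\cdot\nabla-\nu\nabla^2)U+\nabla P+\operatorname{div}R(x,x)=0,\qquad \nabla\cdot U=0,\\
&(\partial_t-c\cdot\nabla_s+U\cdot\partial-\nu\partial^2)Q+Q\cdot\nabla U+Q\cdot\partial Q+\partial\pi=0,\qquad\partial\cdot Q=0,\\
&R(x,\hat x)=p\int Q(x,s)\otimes Q(\hat x,s+\hat x-x)\,ds.
\end{aligned} \tag{5}
$$

Here $\partial=\nabla_x+\nabla_s$, and we take the phase velocity $c$ constant. We have written $p$ for the factor $(2\pi l)^{-3}$ of [5], since it will turn out to be the eddy density.

## 3. Wave equations in physical-plus-eddy spaces of higher order

For a finite set $S\subset I$ define

$$
q_S=\sum_{A\subset S}(-1)^{|S|-|A|}u^A,\qquad\text{so that}\qquad u^\eta=\sum_{S\subset\eta}q_S \tag{6}
$$

for finite $\eta$. Insert the second formula in (1) and invert the sum over subsets. This gives

$$
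(\partial_t-\nu\nabla^2)q_S+\sum_{A\cup B=S}\mathcal N(q_A,q_B)=0. \tag{7}
$$

The initial values are $b$ for $S=\emptyset$, $a_i$ for $S=\{i\}$, and zero otherwise. We abbreviate $q_{\{i\}}$ to $q_i$.

With $V_S=\sum_{A\subsetneq S}q_A$, Eq. (7) becomes

$$
(\partial_t-\nu\nabla^2)q_S+\mathcal N(V_S,q_S)+\mathcal N(q_S,V_S)+\mathcal N(q_S,q_S)=-\sum_{\substack{A\cup B=S\\A,B\ne S}}\mathcal N(q_A,q_B). \tag{8}
$$

Both $V_S$ and the right side contain only waves of lower order. Thus the equations with $|S|\le N$ are closed as they stand.

In the cell ensemble, let the eddies of $S$ have centres $y_1,\dots,y_k$, and put

$$
s_n=x-y_n-ct,\qquad Q_k(x,s_1,\dots,s_k,t)=q_S(x,t).
$$

Then $Q_k$ obeys (8) after the replacements

$$
\nabla\longrightarrow\nabla_x+\sum_n\nabla_{s_n},\qquad \partial_t\longrightarrow\partial_t-c\cdot\sum_n\nabla_{s_n}. \tag{9}
$$

For $k=1$ this is the wave equation of (5), with $q_\emptyset$ in place of $U$.

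Summing over $|S|=k$ and averaging over the centres amounts to the integration $\frac1{k!}\int ds_1\cdots ds_k$, restricted to centres in distinct cells of $I$. In particular,

$$
\sum_i\langle q_i(x)\otimes q_i(\hat x)\rangle=\int Q_1(x,s)\otimes Q_1(\hat x,s+\hat x-x)\,ds, \tag{10}
$$

with a further average if the shape is random. The constant $c$ only relabels the eddies. We keep the shorter notation of sets below.

## 4. Summability of the waves, uniformly in the viscosity

Fix a realization of $b$ and the $a_i$, and suppose for now that $I$ is finite. In this section $C$ depends only on $d$.

*Two elementary estimates*

For a finite family of fields put

$$
[f_A]=\max_{|\varepsilon_A|\le1}\Big\|\sum_A\varepsilon_Af_A\Big\|.
$$

Choosing signs for one component at a time gives

$$
\sum_A|f_A(x)|\le d\,[f_A],\qquad \sum_A|f_A(x)-f_A(x')|\le d\,[f_A]\,|x-x'|^{1/2}.
$$

It follows that $\|\sum_Af_A\otimes g_A\|\le C[f_A]\max_A\|g_A\|$.

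Let $\chi(D)$ be a smooth cutoff to low frequencies. For solenoidal $f$,

$$
\Pi(f,g)=\chi(D)\nabla(-\nabla^2)^{-1}\operatorname{div}\operatorname{div}(f\otimes g)+(1-\chi(D))\nabla(-\nabla^2)^{-1}\operatorname{div}(f\cdot\nabla g).
$$

The operator acting on $f\otimes g$ has an integrable kernel, because its dyadic piece at frequency $2^{-n}$ has $L^1$ norm $O(2^{-n})$. The operator acting on $f\cdot\nabla g$ is a smooth multiplier of order zero. Both are bounded in the Hölder norm $\|\cdot\|$ [9, Ch. 2]. Therefore, for solenoidal $f_A$,

$$
\Big\|\sum_A\Pi(f_A,g_A)\Big\|+\Big\|\sum_A\mathcal N(f_A,g_A)\Big\|\le C[f_A]\max_A\Big(\|g_A\|+\sum_j\|\partial_jg_A\|\Big). \tag{11}
$$

Next, suppose that $(\partial_t+u\cdot\nabla-\nu\nabla^2)w=G$, all fields being smooth with bounded derivatives. Then

$$
D^+\|w\|\le|\nabla u|_\infty\|w\|+\|G\|, \tag{12}
$$

where $D^+$ is the upper right derivative in time. Indeed, $w(t+h)$ is the average of $w(t)$ plus the integral of $G$ along backward trajectories with drift $-u$ and noise $\sqrt{2\nu}\,dW$. Two trajectories driven by the same noise separate by at most the factor $\exp\int_t^{t+h}|\nabla u|_\infty$. This gives (12) for every $\nu$.

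*Differences between configurations*

For a function $f(\eta)$ put

$$
\delta_if(\eta)=f(\eta\triangle\{i\})-f(\eta),\qquad\delta_S=\prod_{i\in S}\delta_i,
$$

where $\triangle$ is the symmetric difference. Thus $\delta_i$ switches eddy $i$ on or off, and $q_S=\delta_Su(\emptyset)$. Iterating $\delta_i(fg)=(\delta_if)\,g(\cdot\triangle\{i\})+f\,\delta_ig$ gives

$$
\delta_S(fg)(\eta)=\sum_{A\subset S}\delta_Af(\eta)\ \delta_{S\setminus A}\,g(\eta\triangle A). \tag{13}
$$

The two sets in each term are disjoint, whereas those in (7) may overlap. This is the reason for estimating differences at all configurations together. Define

$$
y_{\beta,k}(t)=\frac1{\beta!}\max_\eta\big[\partial^\beta\delta_Su(\eta)\big]_{|S|=k}.
$$

Fix $\eta$, $(\beta,k)\neq(0,0)$ and signs $\varepsilon_S$. Let $w=\sum_{|S|=k}\varepsilon_S\,\partial^\beta\delta_Su(\eta)/\beta!$. Applying (13) and Leibniz' rule to (1), we find

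$$
(\partial_t+u^\eta\cdot\nabla-\nu\nabla^2)w=-\Pi(w,u^\eta)-\sum_{(\alpha,r)\ne(0,0)}\ \sum_{|A|=r}\mathcal N(f^\alpha_A,g^\alpha_A), \tag{14}
$$

where $\alpha\le\beta$, $0\le r\le k$, and

$$
f_A^\alpha=\frac{\partial^\alpha\delta_Au(\eta)}{\alpha!},\qquad g_A^\alpha=\sum_{\substack{|B|=k-r\\B\cap A=\emptyset}}\varepsilon_{A\cup B}\frac{\partial^{\beta-\alpha}\delta_Bu(\eta\triangle A)}{(\beta-\alpha)!}.
$$

The term $(\alpha,r)=(0,0)$ is $\mathcal N(u^\eta,w)$. Its transport part stands on the left of (14), with a velocity common to all $S$. In its pressure part we have used the symmetry of $\Pi$, so that (11) costs no derivative of $w$.

By definition,

$$
[f_A^\alpha]\le y_{\alpha,r},\qquad\|g_A^\alpha\|\le y_{\beta-\alpha,k-r},\qquad\|\partial_jg_A^\alpha\|\le(\beta_j-\alpha_j+1)\,y_{\beta-\alpha+e_j,k-r}.
$$

By convexity, $y_{\beta,k}$ is the largest of finitely many norms $\|w\|$. So (11), (12) and (H2) give

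$$
D^+y_{\beta,k}\le CMy_{\beta,k}+C\sum_{(\alpha,r)\ne(0,0)}y_{\alpha,r}\Big(y_{\beta-\alpha,k-r}+\sum_j(\beta_j-\alpha_j+1)y_{\beta-\alpha+e_j,k-r}\Big). \tag{15}
$$

*Solution of the inequalities*

The right side of (15) contains one more space derivative than the left, and we cannot use viscosity to recover it. Instead we count the switching of an eddy as one more derivative. The inequalities then take the form familiar from the persistence of analyticity for Euler's equation [10].

For $(\beta,k)=(0,1)$, Eq. (15) reads $D^+y_{0,1}\le CMy_{0,1}$. Hence on $[0,T]$

$$
y_{0,1}\le\rho^{-1},\qquad\rho^{-1}:=CH^2e^{CMT}\ge1.
$$

Put $Y_n=\sum_{|\beta|+k=n}\rho^ky_{\beta,k}$. Then $Y_0,Y_1\le2M$. Multiply (15) by $\rho^k$ and sum, using

$$
\sum_{|\beta|+k=n}\rho^k\sum_j(\beta_j+1)y_{\beta+e_j,k}=\sum_{|\beta|+k=n+1}\rho^k|\beta|\,y_{\beta,k}\le(n+1)Y_{n+1}.
$$

The result is

$$
D^+Y_n\le CMY_n+C\sum_{j=1}^nY_j\big(Y_{n-j}+(n-j+1)Y_{n-j+1}\big).
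$$

For $n\ge2$, the terms of the sum that contain $Y_n$ have $Y_0$ or $Y_1$ as their other factor. Separating them, we obtain

$$
D^+Y_n\le CnMY_n+C\sum_{j=1}^{n-1}Y_jY_{n-j}+Cn\sum_{j=2}^{n-1}Y_jY_{n+1-j}. \tag{16}
$$

At $t=0$ we have $y_{\beta,k}=0$ for $k\ge2$, and $y_{\beta,k}\le C(|\beta|+1)H^{|\beta|+2}$ for $k\le1$. Thus $Y_n(0)\le K^n$ for $n\ge1$, with $K=K(d,H)\ge1$. Set

$$
Z_n(t)=\frac{2M\kappa(t)^{n-1}}{n^2},\qquad\kappa(t)=4K^2e^{\gamma t}.
$$

We show by induction that $Y_n\le Z_n$ for a suitable $\gamma$. This holds for $n=1$. It holds at $t=0$ for $n\ge2$, since $n^2\le4^{n-1}$.

Suppose it holds for the indices below $n$. Since $\sum_{j=1}^{n-1}j^{-2}(n-j)^{-2}\le16n^{-2}$ and $\kappa\ge1$, each of the two sums in (16) is at most $CMZ_n$. Hence

$$
D^+Y_n\le C_1nM(Y_n+Z_n),
$$

with $C_1$ depending only on $d$. Choose $\gamma=4C_1M$. Then $Z_n'=\gamma(n-1)Z_n\ge2C_1nMZ_n$, and so

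$$
D^+(Y_n-Z_n)\le C_1nM(Y_n-Z_n).
$$

Gronwall's inequality completes the induction. Taking $\Lambda=\kappa(T)/\rho$, we have proved the following.

**Proposition 1.** *Assume (H1) and (H2), with $I$ finite. Then on $[0,T]$*

$$
y_{\beta,k}\le2M\Lambda^{|\beta|+k},\qquad\Lambda=C(d,H)\,e^{C(d)MT}. \tag{17}
$$

*In particular, for each component $u_j$ and all $\eta,x,t$,*

$$
\sum_{|S|=k}|\delta_Su_j(\eta)|\le2M\Lambda^k. \tag{18}
$$

The constants do not depend on $I$, so $\sum_{|S|=k}|q_S|$ is bounded for infinite $I$ as well. In the cell ensemble this says that each $Q_k$ is absolutely integrable over the eddy space, which is the sense in which the waves are solitary.

We shall also need a truncated version. If (H2) is known only for $|\eta|\le N$, restrict the maximum defining $y_{\beta,k}$ to $|\eta|\le N-k$, and put $y_{\beta,k}=0$ for $k>N$. Every configuration in (14) remains admissible, because $|\eta\triangle A|\le N-(k-r)$. Thus (17) holds unchanged.

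## 5. Correspondence rule; exact relationship between the waves and the observables

Consider any product of velocity components,

$$
F=\prod_{n=1}^mu_{j_n}(x_n,t_n),\qquad t_n\in[0,T].
$$

First let $I$ be finite. By (6), $\langle F\rangle$ is the polynomial $f(p)=\sum_kF_kp^k$, where

$$
F_k=\sum_{|A_1\cup\dots\cup A_m|=k}\Big\langle\prod_{n=1}^m(q_{A_n})_{j_n}(x_n,t_n)\Big\rangle. \tag{19}
$$

Only waves of order at most $k$ enter $F_k$.

We bound $f$ at complex densities. By (13), the norm

$$
\max_\eta\sum_S(2\Lambda)^{-|S|}|\delta_Sg(\eta)|
$$

is submultiplicative in $g$. By (18) it is at most $4M$ for a velocity component. It is therefore at most $(4M)^m$ for $F$.

Give each eddy its own probability $p_i$. The average of $F$ is affine in each $p_i$, and $\partial/\partial p_i$ inserts $\delta_i$ if $i\notin\eta$ and $-\delta_i$ if $i\in\eta$. Taylor's formula gives

$$
f(p+z)=\sum_Sz^{|S|}\big\langle(-1)^{|S\cap\eta|}\delta_SF(\eta)\big\rangle,
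$$

with the average taken at density $p\in[0,1]$. Consequently

$$
|f|\le(4M)^m\quad\text{on}\quad\mathcal D=\Big\{z\in\mathbb C:\operatorname{dist}(z,[0,1])<\frac1{2\Lambda}\Big\}. \tag{20}
$$

The region $\mathcal D$ contains all physical densities, but only a small disc about the origin. We therefore use a conformal change of variable, as in Barvinok's treatment of partition functions [11]. Put

$$
\varphi(w)=-\frac{\log(1-w)}{4\Lambda},\qquad w_p=1-e^{-4\Lambda p},\qquad w_*=1-\tfrac12e^{-4\Lambda}.
$$

For $|w|\le w_*$,

$$
-\frac{\log2}{4\Lambda}\le\operatorname{Re}\varphi\le1+\frac{\log2}{4\Lambda},\qquad|\operatorname{Im}\varphi|\le\frac{\pi/2}{4\Lambda}.
$$

Since $(\log2)^2+\pi^2/4<4$, this disc is mapped into $\mathcal D$. By Cauchy's inequality, the $n$-th Taylor coefficient of $f\circ\varphi$ is at most $(4M)^mw_*^{-n}$ in modulus. Also $\varphi(w_p)=p$ and $w_p<w_*$.

Define the weights

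$$
W_{N,k}(p)=\text{the Taylor polynomial of degree $N$ of $\varphi(w)^k$ at $0$, evaluated at }w_p. \tag{21}
$$

They are nonnegative and increase to $p^k$ as $N\to\infty$. Because $\varphi(0)=0$, the Taylor polynomial of degree $N$ of $f\circ\varphi$, evaluated at $w_p$, equals $\sum_{k\le N}W_{N,k}F_k$. The remainder is bounded by a geometric series of ratio $w_p/w_*$.

Finally, exhaust an infinite $I$ by finite sets $I_n$. By (17) and (1), the solutions $u^{\eta\cap I_n}$ are bounded and equicontinuous. By dominated convergence, any locally uniform limit solves (2) with datum (4). Uniqueness shows that the whole sequence converges to $u^\eta$. Hence the averages $\langle F\rangle$ converge. The sums (19) converge absolutely by (18), and Vitali's theorem preserves (20). We have thus proved the main result.

**Theorem 1.** *Assume (H1) and (H2), and let $\Lambda$ be as in (17). Then $u^\eta$ exists on $[0,T]$ for every $\eta\subset I$. Every $m$-point correlation $\langle F\rangle$ is analytic in $p$ on $\mathcal D$ and bounded there by $(4M)^m$. For all $p\in[0,1]$ and all $N\ge0$,*

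$$
\Big|\langle F\rangle-\sum_{k=0}^NW_{N,k}(p)\,F_k\Big|\le(4M)^m\,\frac{\theta^{N+1}}{1-\theta},\qquad\theta=\frac{1-e^{-4\Lambda p}}{1-\frac12e^{-4\Lambda}}<1. \tag{22}
$$

*The coefficients $F_0,\dots,F_N$ are given by (19) in terms of the closed system (8) with $|S|\le N$. For given $H$, $M$ and $T$, the weights and the bound are independent of the viscosity, the number of eddies and the points of observation.*

Three consequences and extensions may be noted.

i) If $2\Lambda p<1$, Cauchy's inequality applies to $f$ directly. One may then replace $W_{N,k}$ by $p^k$ and $\theta$ by $2\Lambda p$.

ii) Reynolds' stress and all other cumulants are polynomials in the moments. They are analytic and bounded on $\mathcal D$, so the same rule applies to them. No constant is fitted: any larger $\Lambda$ gives the same limit.

iii) At fixed viscosity, analyticity of the data is unnecessary. Assume only that the data are continuous, that $|b|+\sum|a_i|\le M$, and that $|u^\eta|\le M$. Put $\mu_k=\sup e^{-k\gamma t}\sum_{|S|=k}|\delta_Su(\eta)|$, the supremum being over $\eta,x,t$. Choose $\gamma=CM^2/\nu$ so that the constant in (3) is $1/(4M)$. Then (2) and (13) give, for $k\geq1$,
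$$\mu_k\le M\mathbf 1_{k=1}+\tfrac12\mu_k+\frac1{4M}\sum_{r=1}^{k-1}\mu_r\mu_{k-r}.$$
So $\mu_k/(2M)$ is dominated by the Catalan numbers, and hence by $4^k$. Thus (18) and (22) hold with $\Lambda=4e^{\gamma T}$. In the passage to infinite $I$, equicontinuity for $t>0$ now comes from parabolic smoothing.

## 6. Mixing layers, homogeneous turbulence and vortex rings

*Verification of the regularity hypothesis*

**Proposition 2.** *Assume (H1). Then (H2) holds, with $M$ independent of $\nu$, in each of the following cases.*

*(a) The vorticities of the flows $u^\eta$, $\eta$ finite, are bounded by one constant $\Omega$, independent of $\nu$, for as long as they exist in $[0,T]$.*

*(b) $d=2$ and $T$ is arbitrary.*

*(c) $d=3$ and $T\le c_0/M_0$, where $M_0\ge1$ bounds the norm in (H2) at $t=0$ and $c_0$ is an absolute constant.*

*(d) $d=3$, $b=0$ and $T$ is arbitrary. The eddies are rotated and translated copies of the vortex ring $\Gamma\operatorname{curl}(e^{-|x|^2}e_3\times x)$, of any fixed strength $\Gamma$, with centres at least $L_0(\nu,T,\Gamma)$ apart.*

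*Proof.* (a) We bound the velocity by a frequency splitting like that of Sawada and Taniuchi [12]. Let $\omega$ be the vorticity. Since $\nabla^2u=-\operatorname{curl}\omega$, we have $|u-e^{\ell^2\nabla^2}u|_\infty\le C\ell\Omega$. By (2),

$$
|e^{\ell^2\nabla^2}u(t)|_\infty\le H+C\ell^{-1}\int_0^t|u|_\infty^2\,d\tau.
$$

Optimizing in $\ell$ gives $|u(t)|_\infty^2\le2H^2+C\Omega\int_0^t|u|^2_\infty\,d\tau$. The velocity is therefore bounded independently of $\nu$, and the solution reaches time $T$.

The rest is the argument of Beale, Kato and Majda [13]. A dyadic decomposition [9] gives

$$
\|\nabla u\|\le C(|u|_\infty+\|\omega\|),\qquad|\nabla u|_\infty\le C\big(1+|u|_\infty+\Omega\log(e+\|\omega\|)\big).
$$

The stretching term obeys $\|\omega\cdot\nabla u\|\le C(|\nabla u|_\infty\|\omega\|+\Omega\|\nabla u\|)$. Applying (12) to the vorticity equation, we obtain

$$
D^+\|\omega\|\le C(H,\Omega,T)\,(e+\|\omega\|)\log(e+\|\omega\|).
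$$

This bounds $\|\omega\|$, and hence $\|\nabla u\|$.

(b) The maximum principle gives $\Omega\le CH^2$, so (a) applies.

(c) Let $X$ be the norm in (H2). Apply (11) and (12) to $u$ and $\partial_ju$, writing $\partial_j\Pi(u,u)=2\Pi(\partial_ju,u)$. This gives $D^+X\le CX^2$, so $X\le2M_0$ up to time $c_0/M_0$.

(d) Hmidi and Zerguine [14] proved that an axisymmetric swirl-free datum in the Schwartz class generates a global solution $q$ whose vorticity is bounded on $[0,T]$ by a constant $\Omega_0$ independent of $\nu$. The ring is such a datum. In the rest of this proof, implied constants may depend on $\nu$, $T$ and $\Gamma$.

We have $|q|=O((1+|x|)^{-4})$. Indeed, convolution with $(\sqrt\sigma+|x|)^{-4}$ multiplies this weight by at most $C(1+\sigma^{-1/2})$. So the Neumann series for the linear Volterra equation $z=e^{\nu t\nabla^2}q(0)+\mathcal B(q,z)$, whose bounded solution is $q$, converges in the weighted norm.

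Let $v=\sum q_i$ be a finite or infinite sum of copies with centres at least $L$ apart. Then $v=O(1)$ and $\sum_{i\ne j}|q_i||q_j|=O(L^{-4})$. The difference $z=u-v$ must satisfy

$$
z=\mathcal B(v,z)+\mathcal B(z,v)+\mathcal B(z,z)+\sum_{i\ne j}\mathcal B(q_i,q_j).
$$

Use (3) with $\gamma$ large, and then take $L$ large. The contraction principle gives a solution $z=O(L^{-4})$ on $[0,T]$.

On each unit ball, $u$ thus differs from the nearest copy of $q$ by $O(L^{-4})$. The second derivatives of both are bounded independently of $L$. By interpolation, $|\omega|\le\Omega_0+1$ for large $L$, and (a) applies. ∎

In particular, Theorem 1 holds for plane mixing layers and plane homogeneous turbulence under (H1) alone, on every finite time interval and uniformly in the Reynolds number.

*Weak solutions*

In three dimensions, large groups of interacting eddies might lose regularity. The representation then survives to finite order.

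Let $b$ and finitely many $a_i$ be periodic, with period box of side $L$, and satisfy (H1). Assume (H2) only for $|\eta|\le N$, where $N\ge1$. Put

$$
v=\sum_{S\subset\eta,\ |S|\le N}q_S.
$$

This field has the datum (4). By (7), it solves the Navier–Stokes equation with the body force

$$
g=\sum_{\substack{A,B\subset\eta,\ \ |A|,|B|\le N\\|A\cup B|>N}}q_A\cdot\nabla q_B.
$$

The truncated form of Proposition 1 gives $\sum_{|A|\le N}(|q_A|+|\nabla q_A|)\le C$. Therefore $|\nabla v|\le C$ and $|g|\le C$. Each term of $g$ is present with probability at most $p^{N+1}$, so

$$
\langle|g|^2\rangle\le C\langle|g|\rangle\le Cp^{N+1}.
$$

Let $u$ be any Leray–Hopf solution with the same datum. The usual weak–strong energy inequality [15] reads

$$
\tfrac12|u-v|_2^2(t)\le\int_0^t\big(|\nabla v|_\infty|u-v|_2^2+|g|_2|u-v|_2\big)\,d\tau,
$$

where $|\cdot|_2$ is the $L^2$ norm on the box. Gronwall's inequality and averaging yield the following.

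**Theorem 2.** *Under these assumptions, every measurable choice of Leray–Hopf solutions satisfies, for $t\le T$,*

$$
L^{-d}\Big\langle\Big|u-\sum_{S\subset\eta,\ |S|\le N}q_S\Big|_2^2\Big\rangle\le C(d,N,H,M,T)\,p^{N+1}. \tag{23}
$$

Take $N=1$ and the cell ensemble of periodized vortex rings. One periodized ring is an array of spacing $L$. So the proof of Proposition 2(d) verifies the assumptions for any $T$, once $L\ge L_0$. Different rings may overlap and collide.

The covariance of $v$ is $p$ times (10), plus $O(p^2)$. By (23) and Schwarz' inequality, the covariance of $u$ differs from it by $O(p^{3/2})$ in the box average. The single-wave formula thus has relative error $O(p^{1/2})$, measured against the energy of $v$. This holds in three dimensions for any finite time, with a constant independent of $\nu$ and with no regularity assumption on the turbulent flow.

## 7. Comparison with the single-wave closure and with other closure theories

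*Agreement with the single-wave closure at first order*

Assume (H1) and (H2), and let $b$ be nonrandom. The moments of $u-q_\emptyset$ are given by (19) with all $A_n$ nonempty. Each is $O(p)$, and its first-order term has $A_1=\dots=A_m=\{i\}$. A cumulant differs from the corresponding moment by products of two or more moments. Hence Theorem 1 gives

$$
\begin{aligned}
\langle u\rangle&=q_\emptyset+p\sum_i\langle q_i\rangle+O(p^2),\\
\langle u(x_1)\otimes\dots\otimes u(x_m)\rangle_{\rm cum}&=p\sum_i\langle q_i(x_1)\otimes\dots\otimes q_i(x_m)\rangle+O(p^2)\qquad(m\ge2),
\end{aligned} \tag{24}
$$

with constants depending only on $d,m,H,M,T$. At this order one wave generates both the double and the triple correlation. This is the hypothesis of [5], now derived.

The coupled system (5) uses the mean flow $U$ in place of $q_\emptyset$. Give it the initial values $U=\langle u(0)\rangle$ and $Q^{(i)}=a_i$, where $Q^{(i)}$ is the wave labelled by its eddy as in Section 3. It then reads

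$$
\begin{aligned}
U&=e^{\nu t\nabla^2}\Big(b+p\sum_i\langle a_i\rangle\Big)+\mathcal B(U,U)+p\sum_i\langle\mathcal B(Q^{(i)},Q^{(i)})\rangle,\\
Q^{(i)}&=e^{\nu t\nabla^2}a_i+\mathcal B(U,Q^{(i)})+\mathcal B(Q^{(i)},U)+\mathcal B(Q^{(i)},Q^{(i)}).
\end{aligned} \tag{25}
$$

Use the norm $\sup e^{-\gamma t}(|U|+\sum_i|Q^{(i)}|)$, the supremum being over $x$, $t\le T$ and realizations. By (3), the right side of (25) is a continuous polynomial map in this norm.

At $p=0$ it has the fixed point $(q_\emptyset,(q_i))$, whose norm is finite by (18). Its derivative in $(U,Q)$ there has norm $O((\nu\gamma)^{-1/2})$, which is less than one for large $\gamma$. The implicit function theorem gives a solution analytic in $p$ near zero, with $\sum_i|Q^{(i)}-q_i|=O(p)$.

The derivative $V=dU/dp$ at $p=0$ is the unique bounded solution of

$$
V=e^{\nu t\nabla^2}\sum_i\langle a_i\rangle+\mathcal B(q_\emptyset,V)+\mathcal B(V,q_\emptyset)+\sum_i\langle\mathcal B(q_i,q_i)\rangle.
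$$

Summing and averaging the second line of (25) at $p=0$ shows that $V=\sum_i\langle q_i\rangle$. Thus (25) reproduces the first-order terms of (24).

*Disagreement at second order*

Take $d=2$ and $b=0$. Let $a=\nabla^\perp e^{-|x|^2}$ and $a'=a(\cdot-z)$ with $z\ne0$. Use the two eddies $a_1=\sigma_1a$ and $a_2=\sigma_2a'$, with independent fair signs.

A circular vortex evolves by the heat equation, so $\mathcal N(q_i,q_i)=0$. Hence $U=0$, $Q^{(i)}=q_i$ solves (25), and the stress predicted by the closure is exactly linear in $p$. By (19), the true coefficient of $p^2$ in the trace of the stress is

$$
R_2=\big\langle|q_{\{1,2\}}|^2+2(q_1+q_2)\cdot q_{\{1,2\}}\big\rangle.
$$

By (8), $q_{\{1,2\}}=-t\sigma_1\sigma_2J+O(t^2)$ uniformly in $x$, where $J=\mathcal N(a,a')+\mathcal N(a',a)$. Averaging over the signs removes the term of order $t$ from $R_2$, and leaves

$$
R_2\ge t^2\big(|J|^2-C|a|-C|a'|\big)-Ct^3.
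$$

A Gaussian integration shows that $\int a\otimes a'\,dx$ is a positive multiple of $\mathrm{Id}-z^\perp\otimes z^\perp$. This matrix is not isotropic, so the pressure has a nonzero quadrupole term and $|J|$ is of exact order $|x|^{-3}$ at infinity. Since $a$ and $a'$ have Gaussian decay, $R_2>0$ at a distant point for small $t>0$. These two calculations prove the following.

**Theorem 3.** *Assume (H1) and (H2), with $b$ nonrandom. Then (24) holds. For each $\nu>0$ and all small $p$, Tsugé's system (25) has a solution on $[0,T]$ whose mean flow and two- and three-point fluctuation correlations differ from the true ones by $O(p^2)$. The exponent 2 cannot be improved in general.*

The constant in this last comparison may depend on $\nu$, unlike that in (24). For the cell ensemble on all cells with $b=0$, however, $U=0$ and $Q^{(i)}=q_i$ solve (25) exactly, and the comparison is as uniform as (24).

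*Relation to other convergent closures*

Convergence of closures at a large fixed Reynolds number, with a rate, is known from [3, 4]. Theorem 1 adds a rate that does not deteriorate as the viscosity vanishes or as the flow fills the whole space. Its error bound is pointwise, and its approximants come from forward evolution equations rather than extremal problems.

Direct truncation of the moment chain, also called Carleman linearization, has error bounds when dissipation dominates the nonlinearity [16]. Zhu et al. [17] have recently used conformal maps to continue divergent Carleman series. Those series start from a linear problem. Here each finite group of eddies evolves with its full nonlinearity, and only the number of interacting eddies is expanded. We know of no earlier closure with a proved geometric rate that is uniform in both viscosity and volume.

## 8. Concluding remarks

The solitary wave of [5] is the first member of a sequence of waves that obey closed equations and together determine the statistics exactly. Two conclusions follow:

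(i) The single-wave closure is the low-density limit of the Navier–Stokes statistics. Its normalizing factor is the density of eddies, and its error is of second order in that density.

(ii) The higher waves remove this error at a geometric rate, at every density and uniformly in the Reynolds number.

The results have definite limits. They concern incompressible flow without walls, uniformly bounded initial ensembles and finite times. They do not describe the steady self-similar layer computed in [5]. The guaranteed rate also worsens quickly with $MT$: at $p=1$, the gap $1-\theta$ is about $\frac12e^{-4\Lambda}$. Theorem 1 therefore establishes convergence and its independence of the Reynolds number, but not that a few terms suffice for dense, fully developed turbulence.
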